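\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Stable embeddedness without $NIP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Peq}{\mathcal{P}^{eq}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\maketitle

\begin{abstract}
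Let $P$ be a predicate in an arbitrary complete theory, and suppose that the structure $\cP$ induced on it is rosy. We prove that $P$ is stably embedded if and only if the definable subsets of the finite covers of $P$ in $\Peq$ are definable over $P$. This extends to all rosy structures a theorem of Pillay, who assumed $NIP$, in which case it is enough to look at subsets of $P$ itself. Without $NIP$ the finite covers are needed: for each $n$ we find a predicate in a supersimple theory of rank $1$ which is $n$-stably embedded but not stably embedded.
\end{abstract}

\section{Introduction and preliminaries}
Stable embeddedness is a condition on definable sets in any number of variables, and one would like to be able to test it in one variable. Hasson and Onshuus \cite{HO} showed that this can be done for $o$-minimal predicates. Pillay \cite{P1} replaced $o$-minimality by two hypotheses, $NIP$ and finite thorn rank, and in the published version \cite{P2} he weakened the second to rosiness. Chernikov and Simon \cite[Section 5]{CS} adapted his argument to submodels, again assuming both rosiness and $NIP$. Here we determine what happens when $NIP$ is dropped.

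Throughout, $N$ is a sufficiently saturated and strongly homogeneous model of a complete theory $T$, and $P$ is an infinite $\emptyset$-definable set. We write $\cP$ for $P$ equipped with all the relations that are $\emptyset$-definable in $N$, and we view the sorts of $\Peq$ as sorts of $N^{eq}$. ``Definable'' means definable in $N^{eq}$ with parameters. A definable subset of a sort of $\Peq$ is {\em coded in $P$} if it can be defined with parameters from $P$, that is, if it is definable in $\Peq$. Recall that a theory is {\em rosy} if thorn forking has local character on imaginaries. Simple theories and $o$-minimal theories are rosy.

\begin{Definition}\label{def}
(i) $P$ is $n$-stably embedded if all definable subsets of $P^{n}$ are coded in $P$, and stably embedded if this holds for every $n$.
\newline
(ii) A finite cover of $P$ is a set $\Gamma\subseteq P\times Z$, where $Z$ is a sort of $\Peq$, which is coded in $P$ and has finite (possibly empty) fibres over $P$.
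\newline
(iii) $P$ is strongly $1$-stably embedded if every definable subset of a finite cover of $P$ is coded in $P$.
\end{Definition}

So (iii) is $1$-stable embeddedness for a variable which ranges over an element of $P$ together with an imaginary algebraic over it. Under $NIP$ this makes no difference.

\begin{Fact}[Pillay]\label{nip}
If $P$ is $1$-stably embedded and has $NIP$ in $T$ (no formula $\phi(\bar x,y)$ with $\bar x$ ranging over tuples from $P$ has the independence property), then $P$ is strongly $1$-stably embedded.
\end{Fact}
\noindent
{\em Comment.} The proof of \cite[Proposition 3.1]{P1}, from the end of Lemma 3.2 onwards, makes no use of rank. It shows that a definable function whose graph lies in a finite cover is coded in $P$. Given a definable subset $X$ of a finite cover, apply this to the function sending $a$ to the code of the finite set $X_{a}$.

\vspace{2mm}
\noindent
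Our main result is the following. Nothing is assumed about $T$.

\begin{Theorem}\label{main}
Suppose that $Th(\cP)$ is rosy. Then $P$ is stably embedded if and only if it is strongly $1$-stably embedded.
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that $Th(\cP)$ is rosy and $P$ is $1$-stably embedded. Then $P$ is stably embedded in each of the following cases.
\newline
(i) $P$ has $NIP$ in $T$.
\newline
(ii) Every finite subset of $P$ lies in a small $C\subseteq P$ such that, in $\Peq$, $\acl(Ca)=\dcl(Ca)$ for all $a\in P$.
\end{Corollary}
\noindent
{\em Proof.} In case (i) use Fact \ref{nip}. In case (ii), by compactness, a finite cover is a finite union of graphs of partial functions coded in $P$, and a subset of such a graph is determined by its projection to $P$. \qed

\vspace{2mm}
\noindent
Case (i) is the theorem of \cite{P2}. Case (ii) holds whenever $\cP$ weakly eliminates imaginaries and has either trivial algebraic closure or a definable linear order. It therefore covers the random graph, the Henson graphs, and all other Fra\"iss\'e limits with free amalgamation in a finite relational language \cite{Conant}, as well as the formally real bounded pseudo real closed fields \cite{Montenegro}.

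Rosiness cannot be omitted from Theorem \ref{main}. This follows from Fact \ref{nip} and Hrushovski's example of a dense pair of algebraically closed valued fields, described in \cite{P1}.

The word ``strongly'' cannot be omitted either. The example proposed in \cite{P1} to show that $NIP$ is needed, a random bipartite graph $R$ between unordered pairs from $P$ and another sort $Q$, does not settle this. There $\cP$ is a pure set while $\{x:R(\{a,x\},q)\}$ is infinite and coinfinite, so $P$ is not $1$-stably embedded. The next example does settle it, and shows also that no fixed power of $P$ can take the place of the finite covers.

\begin{Proposition}\label{example}
For each $n\geq 1$ there is an $\omega$-categorical supersimple theory of $SU$-rank $1$ with a predicate $P$ which is $n$-stably embedded but not $(n+1)$-stably embedded. In particular $Th(\cP)$ has finite thorn rank.
\end{Proposition}
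\noindent
{\em Proof.} Let $(V,+,\beta)$ be a saturated infinite-dimensional vector space over $\mathbb{F}_{2}$ with a nondegenerate alternating form. Its theory is $\omega$-categorical and supersimple of rank $1$ (see \cite{CH}). Let $N$ be the disjoint union of $V$, copies $A_{0},\dots,A_{n}$ of $V\times\mathbb{F}_{2}$, and a copy $Q$ of $V$. Equip $N$ with predicates for these pieces, the structure $(V,+,\beta)$, the projections $A_{r}\to V$, the action of $V$ on $Q$ by translation, and the relation $R\subseteq Q\times A_{0}\times\dots\times A_{n}$ consisting of the tuples
\[ (q,(x,\epsilon_{0}),\dots,(x,\epsilon_{n}))\quad\text{with}\quad \epsilon_{0}+\dots+\epsilon_{n}=\beta(q,x). \]
Put $P=N\setminus Q$. Both $N$ and $\cP$ are interpreted in $(V,+,\beta)$ on finitely many copies of $V$, so they are $\omega$-categorical and supersimple of rank $1$.

Any functions $\phi_{0},\dots,\phi_{n}:V\to\mathbb{F}_{2}$ determine a {\em shift} of $P$, which fixes $V$ and sends $(x,\epsilon)\in A_{r}$ to $(x,\epsilon+\phi_{r}(x))$. If $\sum_{r}\phi_{r}=\beta(v,-)$, the shift extends to an automorphism of $N$ by $q\mapsto q+v$. Every finite subset of $P$ is fixed pointwise by such an automorphism with $v\neq 0$, and this automorphism moves the set $R(q,-)$. So $P$ is not $(n+1)$-stably embedded.

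Now let $X\subseteq P^{n}$ be definable. It is defined over one element of $Q$ and a set $C$ consisting of a finite $C_{0}\subseteq V$ and the points above $C_{0}$. Take $\bar p\in X$ and a shift whose functions vanish on $C_{0}$. For each $x\notin C_{0}$ there is an $r$ such that no coordinate of $\bar p$ lies above $x$ in $A_{r}$. By changing these values $\phi_{r}(x)$ we can arrange that $\sum_{r}\phi_{r}=0$, without changing the image of $\bar p$. So this image is in $X$. Thus $X$ is invariant under all shifts vanishing on $C_{0}$.

It follows that whether $\bar p\in X$ depends only on the pieces containing its coordinates, the equalities among them and the elements of $C$, and the projection of $\bar p$ to $V^{n}$. The first two data have finitely many possible values. For each of these, the condition on the projection is definable in $N$, hence in $(V,+,\beta)$. So $X$ is coded in $P$. \qed

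\vspace{2mm}
\noindent
We take from \cite{HO} and \cite{P1} the outline of the proof of Theorem \ref{main}: reduce to definable functions $f:P\to Z$, and show, by comparing $f$ with its conjugates, that the graph of $f$ lies in a finite cover. In those papers a failure of this produces the independence property, which for us is not a contradiction. We have to produce a failure of rosiness instead. The difficulty is that the natural witnesses to thorn forking are defined over parameters outside $P$, and must be replaced by witnesses in $\Peq$. This is done in Lemma \ref{key}, with the tools of Section 2.

\section{Thorn forking and trees}
In this section we assume only that $Th(\cP)$ is rosy. Parameter sets are small, $A$ is always a subset of $N^{eq}$, and $\acl$ and $\dcl$ are computed in $N^{eq}$. Tuples with the same type in $\Peq$ are conjugate under $\Aut(N)$. So an element of $\Peq$ is algebraic over a subset of $\Peq$ in the sense of $N$ exactly when it is so in the sense of $\cP$. The symbol $\ind$ denotes thorn independence in $\Peq$, and is applied only to subsets of $\Peq$.

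\begin{Fact}[\cite{Onshuus}, \cite{EO}, \cite{Adler}]\label{thorn}
(i) The relation $\ind$ is invariant and symmetric and has finite character. Also $a\ind_{C}bd$ if and only if $a\ind_{C}b$ and $a\ind_{Cb}d$.
\newline
(ii) For all $X,Y$ there is $\alpha\in\Aut(N/X)$ with $\alpha(Y)\ind_{X}Y$.
\newline
(iii) For all $C,X$ there is $X_{0}\subseteq X$ with $|X_{0}|\leq |C|+|T|$ and $C\ind_{X_{0}}X$.
\newline
(iv) If $a\ind_{C}b$, then any element of $\Peq$ in $\acl(Ca)\cap\acl(Cb)$ is in $\acl(C)$.
\newline
(v) For fixed $b$ and $C$, the set of $a$ with $a\ind_{C}b$ is type-definable over $Cb$.
\end{Fact}

\begin{Remark}\label{rem}
(i) If $\tp(a/Cb)$ is finitely satisfiable in $C$, then $a\ind_{C}b$.
\newline
(ii) If $a\ind_{C}b$ and $D\ind_{C}ab$, then $a\ind_{CD}b$.
\newline
(iii) There are no $w$ and $(f_{i},e_{i})_{i<|T|^{+}}$ in $\Peq$ such that $e_{i}\in\acl(wf_{i})$ and $e_{i}\notin\acl(f_{\leq i}e_{<i})$ for all $i$.
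\end{Remark}
\noindent
{\em Comments.} Part (i) follows from \ref{thorn}(v), and part (ii) from \ref{thorn}(i). For (iii), local character gives an $i$ with $w\ind_{f_{\leq i}e_{<i}}e_{i}$, and \ref{thorn}(iv) applies.

\vspace{2mm}
\noindent
Let $\Lambda$ be an infinite linear order and $\kappa$ a limit ordinal. We consider the tree $\Lambda^{<\kappa}$ with the initial segment relation $\unlhd$, the meet $\wedge$ and the lexicographic order. Concatenation is written as juxtaposition, and $\cone(\nu)=\{\rho:\nu\unlhd\rho\}$. A {\em labelled tree} assigns a tuple $a_{\nu}$ to each node $\nu$ and a tuple $b_{\nu,l}$ to each edge $(\nu,\nu l)$. These are finite tuples from $\Peq$, of fixed sorts. If $\nu l\unlhd\rho$ we put $b(\nu,\rho)=b_{\nu,l}$. The {\em labels of} a finite meet-closed set $S$ are the $a_{\nu}$ for $\nu\in S$ and the $b(\nu,\rho)$ for $\nu\lhd\rho$ in $S$. The labelled tree is {\em $A$-indiscernible} if the type over $A$ of the labels of $S$ depends only on the isomorphism type of $S$.

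\begin{Fact}\label{model}
Given a labelled tree on $\omega^{<\omega}$ and any $A,\Lambda,\kappa$, there is an $A$-indiscernible labelled tree on $\Lambda^{<\kappa}$ with the following property. If a formula over $A$ holds of the labels of every isomorphic copy of $S$ in the old tree, then the same is true in the new tree.
\end{Fact}
\noindent
{\em Comment.} For node labels this is the modelling property of strongly indiscernible trees (\cite{TT}, see also \cite{Scow}), together with compactness. To include edge labels, add a new sort for $\omega^{<\omega}$ and function symbols for $\nu\mapsto a_{\nu}$ and $(\nu,\rho)\mapsto b(\nu,\rho)$, apply the modelling property to the nodes themselves, and take the reduct.

\begin{Definition}
Write $u$ for the first coordinate of a tuple $b$, with matching subscripts. A sequence $(a_{i};b_{i})_{i\in I}$ of finite tuples from $\Peq$ is branching over $A$ if $u_{i}\notin\acl(A\,a_{\leq i}\,b_{<i})$ for all $i$. A labelled tree is branching if, for each $\nu$, the elements $u_{\nu,l}$ are pairwise distinct.
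\end{Definition}

Both conditions are expressed by partial types, so they are preserved when we extract $A$-indiscernibles. Suppose that $(a_{i};b_{i})_{i<\omega}$ is branching over $A$. Working level by level, we obtain a branching labelled tree on $\omega^{<\omega}$ in which the labels along each branch realize the type of this sequence over $A$. We call it an {\em unfolding} of the sequence. A {\em copy over $A$} of an infinite $A$-indiscernible sequence is an infinite sequence with the same Ehrenfeucht--Mostowski type over $A$.

For the next lemma, suppose that $\Lambda$ contains $\mathbb{Q}$ and has no endpoints, and that $\kappa>\omega$. Fix an $A$-indiscernible labelled tree on $\Lambda^{<\kappa}$, and an $A$-definable function $c$ from pairs of node labels to a sort of $\Peq$. For a set $X$ of nodes put
\[ [X]=\{a_{\nu},\,b_{\nu,l}:\nu\in X,\ l\in\Lambda\}\cup\{c(a_{\nu},a_{\rho}):\nu\lhd\rho\text{ in }X\}, \]
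and write $[\nu]$ for $[\{\nu\}]$. Let $o$ be the sequence of $\omega$ zeros. Let $B$ consist of $A\cap\Peq$ and all $a_{\nu}$, $b(\nu,\rho)$ and $c(a_{\nu},a_{\rho})$ with $\nu\lhd\rho$ in $\mathbb{Q}^{<\omega}$. Note that $|B|\leq|A|+|T|$, however large the tree is.

\begin{Lemma}\label{tree}
If $\nu\rhd o$ has limit length, then $[\nu]\ind_{B}[\cone(o)\setminus\{\nu\}]$.
\end{Lemma}
\noindent
{\em Proof.} Let $O=\cone(o)\setminus\cone(\nu)$. It is closed under immediate successors, because $\nu$ has limit length.

We first check that $\tp([O]/B[\nu])$ is finitely satisfiable in $B$. A formula in this type can be written as a formula over $A$ in the labels of a finite meet-closed set $S_{0}\cup S_{1}\cup S_{2}$, where $S_{0}\subseteq\mathbb{Q}^{<\omega}$, $S_{1}\subseteq O$ and $\nu\in S_{2}\subseteq\cone(\nu)$. The variables come from the labels of $S_{1}$, and the parameters from those of $S_{0}$ and $S_{2}$. Keep $S_{0}$ and $S_{2}$ fixed. Move the nodes of $S_{1}$ lying below $\nu$ to long finite initial segments of $o$, and move the side branches attached to them into $\mathbb{Q}^{<\omega}$, on the same sides as before. The isomorphism type is unchanged, so the formula has a solution in $B$. Hence $[\nu]\ind_{B}[O]$.

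Next put $W_{l}=[O\cup\cone(\nu l)]$, so that $[\cone(o)\setminus\{\nu\}]=\bigcup_{l}W_{l}$. We check that the type of $[\nu]\cup\bigcup_{l'\neq l}W_{l'}$ over $BW_{l}$ is finitely satisfiable in $[O]$. This time the nodes involved are $\nu$, a finite $S_{0}\subseteq\mathbb{Q}^{<\omega}\cup O$, a finite $S_{1}\subseteq\bigcup_{l'\neq l}\cone(\nu l')$, and a finite $S_{2}\subseteq\cone(\nu l)$. Choose $\nu'$ with $o\unlhd\nu'\lhd\nu$, strictly above $\rho\wedge\nu$ for all $\rho\in S_{0}$. Keep $S_{0}$ and $S_{2}$ fixed, move $\nu$ to $\nu'$, and move $S_{1}$ into the cones above those immediate successors of $\nu'$ which are not below $\nu$. This can be done preserving the isomorphism type, and it gives a solution in $[O]$. Hence
\[ W_{l}\ind_{B[O]}\ [\nu]\cup\bigcup_{l'\neq l}W_{l'}. \]
Adding the $W_{l}$ one at a time and using finite character, we obtain $[\nu]\ind_{B[O]}\bigcup_{l}W_{l}$. The lemma follows by transitivity. \qed

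\vspace{2mm}
\noindent
The following lemma provides automorphisms which fix one part of a sequence and move another part freely. The essential point is (iii): the sequence remains branching over the conjugates of $A$.

\begin{Lemma}\label{move}
Suppose we are given an infinite $A$-indiscernible sequence which is branching over $A$, an $A$-definable function $c$ as above, a projection $p$ onto some coordinates of the node labels, an infinite ordinal $\delta$, and sets $J_{0},\dots,J_{n-1}\subseteq\delta$. Then there are a set $B$ with $A\cap\Peq\subseteq B\subseteq\Peq$ and $|B|\leq|A|+|T|$, a $B$-indiscernible copy $(d_{i})_{i<\delta}=(a_{i};b_{i})_{i<\delta}$ over $A$ of the sequence, and $\alpha_{0},\dots,\alpha_{n-1}\in\Aut(N/B)$, such that:
\newline
(i) $\alpha_{r}$ fixes $p(a_{i})$ for all $i$, fixes $d_{i}$ for $i\in J_{r}$, and fixes $c(a_{i},a_{j})$ for $i<j$ in $J_{r}$;
\newline
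(ii) for $i\notin J_{r}$, $\ \alpha_{r}(d_{i})\ind_{B\,p(a_{i})}\{d_{j}:j<\delta\}\cup\{\alpha_{r}(d_{j}):j\neq i\}$;
\newline
(iii) for all $i$, $\ u_{i}$ is not algebraic over $AB\,a_{i}\,d_{<i}\cup\bigcup_{r<n}\alpha_{r}(A\,d_{<i})$.
\end{Lemma}
\noindent
{\em Proof.} Take $\Lambda\supseteq\mathbb{Q}$ without endpoints, with $|\Lambda|>|A|+|T|+|\delta|$, and let $\kappa=\omega\cdot(2+\delta)$. Apply Fact \ref{model} to an unfolding of the sequence, and define $B$ as before Lemma \ref{tree}. Let $L_{i}$ be the set of nodes of length $\omega\cdot(2+i)$ above $o$.

Fix $r$. Put $L=\bigcup_{i\in J_{r}}L_{i}$ and $L'=\bigcup_{i\notin J_{r}}L_{i}$, and let
\[ X=B\cup[L]\cup\{p(a_{\nu}):\nu\in L'\},\qquad Y=\bigcup_{\nu\in L'}[\nu]. \]
Choose $\alpha_{r}\in\Aut(N/X)$ with $\alpha_{r}(Y)\ind_{X}Y$. For $\nu\in L'$ let $Y_{\nu}$ be the union of the $[\rho]$ with $\rho\in L'\setminus\{\nu\}$. Lemma \ref{tree} gives $[\nu]\ind_{B\,p(a_{\nu})}XY_{\nu}$, and so $\alpha_{r}[\nu]\ind_{B\,p(a_{\nu})}X\alpha_{r}(Y_{\nu})$. The choice of $\alpha_{r}$ gives $\alpha_{r}[\nu]\ind_{X\alpha_{r}(Y_{\nu})}Y$. Therefore
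\[ \alpha_{r}[\nu]\ind_{B\,p(a_{\nu})}XY\alpha_{r}(Y_{\nu}). \]

It follows that (i) and (ii) hold for $d_{i}=(a_{\nu_{i}};b_{\nu_{i},l_{i}})$ whenever $\nu_{i}\in L_{i}$ and $\nu_{i}l_{i}\unlhd\nu_{j}$ for $i<j$. By indiscernibility of the tree, any such sequence is $B$-indiscernible and is a copy over $A$ of the given one. Having chosen all the $\alpha_{r}$, we choose $\nu_{i}$ and $l_{i}$ by recursion. At step $i$ the algebraic closure in (iii) has size less than $|\Lambda|$, so some $u_{\nu_{i},l}$ lies outside it. \qed

\section{Proof of Theorem \ref{main}}
If $P$ is stably embedded, then every definable subset of every sort of $\Peq$ is coded in $P$. So only one direction needs proof. From now on we assume that $Th(\cP)$ is rosy and that $P$ is strongly $1$-stably embedded.

In particular, by compactness, the members of any definable family of subsets of $P$ have canonical parameters in a single sort of $\Peq$, with a $\emptyset$-definable membership relation. {\em We identify a definable subset of $P$ with its canonical parameter.} Thus an $A$-definable family of subsets of $P$ is an $A$-definable function into $\Peq$. Our goal is:

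\begin{Proposition}\label{fun}
Every definable function $f$ from $P$ to a sort of $\Peq$ is coded in $P$.
\end{Proposition}

Most of the work goes into the next lemma. For $A\subseteq\Peq$ it is an easy consequence of local character, but we need it for arbitrary $A\subseteq N^{eq}$.

\begin{Lemma}\label{key}
Let $w\in P$, and let $(x_{i};u_{i})_{i<\omega}$, with $x_{i}\in P$ and $u_{i}\in\Peq$, be indiscernible over $Aw$ and branching over $A$. Then $u_{i}\notin\acl(Awx_{i})$.
\end{Lemma}
\noindent
{\em Proof.} A {\em $k$-tree} consists of a definable function $h$, which assigns to each $(x,y)\in P^{2}$ a set of at most $k$ elements of some fixed sort of $\Peq$, and a branching labelled tree on $\omega^{<\omega}$, with node labels $(x_{\nu},z_{\nu})\in P^{2}$ and edge labels $u_{\nu,l}$, such that
\[ u(\nu,\rho)\in h(x_{\nu},z_{\rho})\quad\text{whenever }\nu\lhd\rho. \]
Suppose that the lemma fails. Then there is a $k$-tree for some $k$. Indeed, take $h$ defined over $A$ with $u_{i}\in h(x_{i},w)$ for all $i$, unfold the sequence, and let $z_{\rho}$ be a conjugate of $w$ over $A$ which fits the labels below $\rho$.

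Choose a $k$-tree with $k$ minimal. Clearly $k\geq 1$. Replace each $u\in h(x,y)$ by the subset $\{y':u\in h(x,y')\}$ of $P$, and change the edge labels accordingly. At any node, at most $k$ of the edge labels are replaced by the same set. So after pruning the tree we have a $k$-tree such that
\[ u=\{y'\in P:u\in h(x,y')\}\quad\text{whenever }u\in h(x,y).\tag{$*$} \]
From now on $A$ is a set over which $h$ is defined, and the original sequence plays no further role. By Fact \ref{model} we may assume that the tree is $A$-indiscernible.

\vspace{2mm}
\noindent
{\em Claim 1.} There is an $A$-indiscernible sequence $(x_{i},z_{i};b_{i})_{i<\omega}$, branching over $A$, with $x_{i},z_{i}\in P$, such that $u_{i}\in h(x_{i},z_{j})\subseteq\acl(b_{i}z_{j})$ for $i<j$.

\vspace{1mm}
\noindent
{\em Proof of Claim 1.} Let $W=(\omega\setminus\{0\})^{<\omega}$, and put
\[ X=\{x_{\nu},\,z_{\nu0},\,u_{\nu,l}:\nu\in W,\ l>0\},\qquad Y=\bigcup\{h(x_{\nu},z_{\rho0}):\nu\lhd\rho\text{ in }W\}. \]
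Choose $\alpha\in\Aut(N/X)$ with $\alpha(Y)\ind_{X}Y$, and let $h'$ be the image of $h$ under $\alpha$. For $\nu\lhd\rho$ in $W$, the set $h(x_{\nu},z_{\rho0})\cap h'(x_{\nu},z_{\rho0})$ contains $u(\nu,\rho)$ and is contained in $\acl(X)$. Define $h^{*}(x,y)$ to be $h(x,y)\cap h'(x,y)$ if this has fewer than $k$ elements, and $\emptyset$ otherwise. If none of the sets $h(x_{\nu},z_{\rho0})$ were contained in $\acl(X)$, then $h^{*}$ and the labels $(x_{\nu},z_{\nu0})$, $u_{\nu,l}$ on $W$ would form a $(k-1)$-tree, contrary to minimality.

So there are $\nu\lhd\rho$ in $W$ such that, writing $\pi=\rho0$, we have $h(x_{\nu},z_{\pi})\subseteq\acl(g\,z_{\pi})$ for some finite tuple $g$ from $X$. We may take $g$ to consist of labels of a finite meet-closed set $S\ni\nu,\pi$ in which $\pi$ is maximal, and not to use the node label at $\pi$.

Let $\pi_{i}$ be the concatenation of $i$ copies of $\pi$, and let $g_{i}$ be the tuple corresponding to $g$ among the labels of $\pi_{i}S=\{\pi_{i}\sigma:\sigma\in S\}$. Put
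\[ x_{i}=x_{\pi_{i}\nu},\qquad z_{i}=z_{\pi_{i}},\qquad u_{i}=u(\pi_{i}\nu,\pi_{i+1}),\qquad b_{i}=(u_{i},g_{i}). \]
For $j>i$, replacing $\pi_{i+1}$ by $\pi_{j}$ in $\pi_{i}S$ gives a set isomorphic to $S$. Hence $u_{i}\in h(x_{i},z_{j})\subseteq\acl(b_{i}z_{j})$, and the algebraicity is witnessed by one formula and one bound for all $i<j$. The tuples $x_{\leq i}$, $z_{\leq i}$, $b_{<i}$ are labels of a meet-closed set having no node strictly above $\pi_{i}\nu$. So the elements $u_{\pi_{i}\nu,l}$, for $l<\omega$, all have the same type over $A$ and these tuples. Thus the sequence is branching over $A$. Now extract an $A$-indiscernible sequence. Claim 1 is proved.

\vspace{2mm}
\noindent
For fixed $i$, the finite sets $h(x_{i},z_{j})$, $j>i$, form an indiscernible sequence, so by the $\Delta$-system lemma any two of them have the same intersection. Let $m\geq1$ be its size, which does not depend on $i$. Define
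\[ E(x,y,y')\iff|h(x,y)\cap h(x,y')|=m. \]
This is symmetric in $y,y'$. By $(*)$, $E(x,y,P)$ is the set of points lying in exactly $m$ members of $h(x,y)$. So $E(x_{i},z_{j},P)\in\acl(b_{i}z_{j})$ for $i<j$.

The purpose of the next two claims is to find parts of the set $E(x_{i},z_{j},P)$ which can be described without using $b_{i}$.

\vspace{2mm}
\noindent
{\em Claim 2.} There are $A_{1}\supseteq A$, a set $B\subseteq A_{1}\cap\Peq$, an $A_{1}$-definable conjugate $E'$ of $E$, and an $A_{1}$-indiscernible sequence $(x_{i},z_{i};b_{i},b_{i}')_{i<\omega}$, branching over $A_{1}$, with the following properties. Here $G(y,y')$ denotes the symmetric relation $E(P,y,y')=E'(P,y,y')$.
\begin{itemize}
\item[(1)] For each $i$ there is an $m$-element set $H_{i}\ni u_{i}$ such that $h(x_{i},z_{j})\cap h(x_{i},z_{j'})=H_{i}$ whenever $i<j<j'$.
\item[(2)] $G(z_{i},z_{j})$ holds for $i\neq j$.
\item[(3)] $E(x_{i},z_{j},P)\in\acl(b_{i}z_{j})$ and $E'(x_{i},z_{j},P)\in\acl(b_{i}'z_{j})$ for $i<j$.
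\item[(4)] For each $i$, $\ b_{i}'\ind_{Bx_{i}}\{x_{j},z_{j},b_{j}:\text{all }j\}\cup\{b_{j}':j\neq i\}$.
\end{itemize}
{\em Proof of Claim 2.} Apply Lemma \ref{move} to the sequence of Claim 1, with $\delta=\omega$, $n=1$, $J_{0}$ the set of odd numbers, $p(x,z)=x$, and $c((x,z),(x',z'))=E(P,z,z')$. We obtain $B$, an automorphism $\alpha$, and a copy $(x_{i},z_{i};b_{i})_{i<\omega}$. Let $A_{1}=A\cup B\cup\alpha(A)$ and $E'=\alpha(E)$.

For odd $j<j'$, $\alpha$ fixes $z_{j}$, $z_{j'}$ and $E(P,z_{j},z_{j'})$, so $G(z_{j},z_{j'})$ holds. For even $i$ and odd $j>i$, $\alpha$ fixes $x_{i}$ and $z_{j}$, so $E'(x_{i},z_{j},P)\in\acl(\alpha(b_{i})z_{j})$. Hence the sequence
\[ (x_{2i+2},\,z_{2i+1};\ b_{2i+2},\,\alpha(b_{2i+2}))_{i<\omega} \]
satisfies (1), (2) and (3), the last with fixed formulas and bounds. It satisfies (4) by \ref{move}(ii), and is branching over $A_{1}$ by \ref{move}(iii). The pairs $(x_{2i+2},\alpha(b_{2i+2}))$ all have the same type over $B$. Given this type, (4) is expressed by a partial type over $B$, by symmetry and \ref{thorn}(v). So all the properties are preserved when we extract an $A_{1}$-indiscernible sequence. Claim 2 is proved.

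\vspace{2mm}
\noindent
Properties (1)--(4) pass to every copy over $A_{1}$ of this sequence. Put $\mu=|A_{1}|+|T|$, $\delta=\mu^{++}$ and $n=k+2$. For $r<n$ let $J_{r}$ be the set of ordinals $\lambda+s<\delta$, where $\lambda$ is zero or a limit, $s<\omega$ and $s\equiv r\pmod n$.

\vspace{2mm}
\noindent
{\em Claim 3.} There are a copy $(x_{i},z_{i};b_{i},b_{i}')_{i<\delta}$ over $A_{1}$ of the sequence of Claim 2, a set $C$ with $B\subseteq C\subseteq\Peq$ and $|C|\leq\mu$, and subsets $D_{0},\dots,D_{n-1}$ of $P$ whose codes are in $C$, such that:
\begin{itemize}
\item[(5)] $z_{j}\in D_{r}$ if $j\in J_{r}$, and $G(z_{j},P)\cap D_{r}\in\acl(Cz_{j})$ if $j\notin J_{r}$.
\item[(6)] $u_{i}\notin\acl(AC_{i})$ for all sufficiently large $i<\delta$, where
\[ C_{i}=C\cup\{x_{j},z_{j},b_{j},b_{j}':j<i\}\cup\{x_{i}\}. \]
\end{itemize}
{\em Proof of Claim 3.} Add $\gamma_{i}=G(z_{i},P)$ to the node label $(x_{i},z_{i})$. As $\gamma_{i}\in\dcl(A_{1}z_{i})$, the sequence is still indiscernible and branching over $A_{1}$. Apply Lemma \ref{move} over $A_{1}$, with the sets $J_{r}$, with $p(x,z,\gamma)=z$, and with $c$ constant. We obtain $B'\supseteq B$, a copy $(d_{i})_{i<\delta}$, and automorphisms $\alpha_{r}$. Put $G_{r}=\alpha_{r}(G)$ and
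\[ D_{r}=\{y\in P:G(y,P)=G_{r}(y,P)\}. \]
Since $\alpha_{r}$ fixes every $z_{j}$, we have $G_{r}(z_{j},P)=\alpha_{r}(\gamma_{j})$. In particular $z_{j}\in D_{r}$ for $j\in J_{r}$. Since $G$ and $G_{r}$ are symmetric,
\[ \gamma_{j}\cap D_{r}=\alpha_{r}(\gamma_{j})\cap D_{r}\quad\text{for all }j.\tag{$**$} \]

For $R\subseteq\delta$ let $M_{r}(R)=B'\cup\{d_{i},\alpha_{r}(d_{i}):i\in R\}$. By local character there is $R$ of size at most $|T|$ such that $D_{r}\ind_{M_{r}(R)}M_{r}(\delta)$ for all $r<n$. Let $C$ consist of the sets $M_{r}(R)$ and the codes of the $D_{r}$, for $r<n$.

If $j\in R$, then $\gamma_{j}\cap D_{r}\in\dcl(C)$. Suppose that $j\notin R\cup J_{r}$. By \ref{move}(ii), $\alpha_{r}(\gamma_{j})$ and $\gamma_{j}$ are independent over $M_{r}(R)z_{j}$. By \ref{rem}(ii) they remain independent when $D_{r}$ is added to the base. So $(**)$ and \ref{thorn}(iv) give $\gamma_{j}\cap D_{r}\in\acl(Cz_{j})$. This proves (5). As $D_{r}$ is defined over $A_{1}\cup\alpha_{r}(A_{1})$, \ref{move}(iii) gives (6) for all $i>\sup R$. Claim 3 is proved.

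\vspace{2mm}
\noindent
By local character there is a limit ordinal $i_{0}<\delta$ such that (6) holds for $i\geq i_{0}$, and such that $C$ is independent from the sequence $(x_{j},z_{j};b_{j},b_{j}')_{j<\delta}$ over $B$ and the terms with $j<i_{0}$. For $i_{0}\leq i<j$, (4) and \ref{rem}(ii) then give
\[ b_{i}'\ind_{C_{i}z_{j}}b_{i}. \]
Suppose also that $j\notin J_{r}$. By the definition of $G$,
\[ E(x_{i},z_{j},P)\cap G(z_{j},P)\cap D_{r}=E'(x_{i},z_{j},P)\cap G(z_{j},P)\cap D_{r}. \]
Call this set $S_{ijr}$. By (3) and (5) it is algebraic over $C_{i}z_{j}b_{i}$ and also over $C_{i}z_{j}b_{i}'$. Hence
\[ S_{ijr}\in\acl(C_{i}z_{j}).\tag{7} \]

We can now contradict rosiness. Let $\theta=i_{0}+|T|^{+}$ and $\bar z=(z_{\theta+1},\dots,z_{\theta+n})$. Let $I$ be the set of limit ordinals $i$ with $i_{0}\leq i<\theta$. Fix $i\in I$, and put $K=\{i+1,\dots,i+n\}\cup\{\theta+1,\dots,\theta+n\}$. By (7) there is a finite cover $\Gamma$, defined over $C_{i}$ and consisting of pairs $(y,S)$ with $S\subseteq P$, which contains $(z_{j},S_{ijr})$ for all $r<n$ and $j\in K\setminus J_{r}$. Since $P$ is strongly $1$-stably embedded, the set
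\[ \Gamma^{+}=\{(y,S)\in\Gamma:S\subseteq E(x_{i},y,P)\} \]
is coded in $P$. Therefore so is the relation
\[ F_{i}(y,y')\iff y'\in S\text{ for some }(y,S)\in\Gamma^{+}. \]
Let $f_{i}\in\Peq$ be a canonical parameter for $F_{i}$. Then $f_{i}\in\dcl(AC_{i})$, and $F_{i}(y,y')$ implies $E(x_{i},y,y')$. If $j,j'\in K$ with $j'\in J_{r}$ and $j\notin J_{r}$, then $z_{j'}\in S_{ijr}$ by (1), (2) and (5), so $F_{i}(z_{j},z_{j'})$ holds.

Call $(y_{1},\dots,y_{n})$ a {\em clique} if $F_{i}(y_{s},y_{t})$ holds for all $s\neq t$. Call $V\subseteq P$ {\em closed} if, whenever $n-1$ of the entries of a clique lie in $V$, so does the remaining entry. Every tuple whose $s$th entry is $z_{i+s}$ or $z_{\theta+s}$, for each $s$, is a clique. Changing one entry at a time, we see that a closed set contains the entries of $\bar z$ if and only if it contains $z_{i+1},\dots,z_{i+n}$.

The set $V_{i}=\{y:H_{i}\subseteq h(x_{i},y)\}$ contains the entries of $\bar z$, and it is closed. To see this, suppose that $(y_{1},\dots,y_{k+1},y)$ is a clique with $y_{1},\dots,y_{k+1}\in V_{i}$. As $|H_{i}|=m$, the $k+1$ sets $h(x_{i},y_{s})\setminus H_{i}$ are pairwise disjoint. So $h(x_{i},y)$ misses one of them. For this $s$ the $m$-element set $h(x_{i},y)\cap h(x_{i},y_{s})$ is contained in $H_{i}$, hence equal to it, and so $y\in V_{i}$.

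Fix a $\emptyset$-definable family $\mathcal{V}$ of subsets of $P$, parametrized by a sort of $\Peq$, which includes $V_{i}$. Let $e_{i}$ be the intersection of all the closed members of $\mathcal{V}$ that contain the entries of $\bar z$. Then
\[ e_{i}\in\dcl(f_{i}\bar z)\qquad\text{and}\qquad e_{i}\in\dcl(f_{i}\,z_{i+1}\dots z_{i+n}). \]
The set $e_{i}$ contains the entries of $\bar z$ and is contained in $V_{i}$, so $H_{i}=\bigcap_{y\in e_{i}}h(x_{i},y)$. Thus $u_{i}\in\acl(Ax_{i}e_{i})$, and (6) gives $e_{i}\notin\acl(AC_{i})$. On the other hand $\dcl(AC_{i})$ contains $f_{i}$, and it contains $f_{i'}$ and $e_{i'}$ for all $i'<i$ in $I$. So $\bar z$ and $(f_{i},e_{i})_{i\in I}$ contradict \ref{rem}(iii). This proves Lemma \ref{key}. \qed

\begin{Lemma}\label{free}
Let $(x_{i};u_{i})_{i\in I}$, with $x_{i}\in P$ and $u_{i}\in\Peq$, be an infinite sequence which is indiscernible and branching over $A$.
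\newline
(i) If $W\subseteq\Peq$ and the sequence is indiscernible over $AW$, then it is branching over $AW$.
\newline
(ii) No $u_{i}$ is algebraic over $A\cup\{x_{j}:j\in I\}\cup\{u_{j}:j\neq i\}$.
\end{Lemma}
\noindent
{\em Proof.} Both statements depend only on the Ehrenfeucht--Mostowski type, so we may choose $I$.

(i) Let $I=\omega$. We may assume that $W$ is finite, so that $W\subseteq\dcl(\bar w)$ for a finite tuple $\bar w$ from $P$. By Ramsey's theorem and an automorphism we can choose $\bar w$ so that the sequence is indiscernible over $A\bar w$. By induction on the length of $\bar w$ it is enough to treat one element $w\in P$. Suppose that $u_{l}\in\acl(Aw\,x_{\leq l}u_{<l})$, and put $A'=Ax_{<l}u_{<l}$. Then $(x_{i};u_{i})_{i\geq l}$ is indiscernible over $A'w$ and branching over $A'$, and $u_{i}\in\acl(A'wx_{i})$. This contradicts Lemma \ref{key}.

(ii) Let $I=\omega+\omega$, and apply (i) to the first $\omega$ terms, with $W$ the set of the remaining terms. \qed

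\vspace{5mm}
\noindent
{\em Proof of Proposition \ref{fun}.}
\newline
It is enough to show that the graph of $f$ lies in a finite cover. Suppose that it does not. Write $f$ as a member of a $\emptyset$-definable family of functions $f_{t}$ on $P$, with $t$ ranging over a definable set in $N^{eq}$. Put
\[ \langle s,t\rangle=\{x\in P:f_{s}(x)=f_{t}(x)\}. \]
These sets are elements of one sort of $\Peq$.

\vspace{2mm}
\noindent
{\em Claim.} For every $n<\omega$ there are $t,t',s_{0},\dots,s_{n-1}$, a set $A$, and an infinite sequence $(x_{i};u_{i})$ such that, writing $D_{j}=\langle t',s_{j}\rangle$ and $e_{j}=\langle t,s_{j}\rangle\cap D_{j}$:
\begin{itemize}
\item[(a)] $A$ contains $s_{j}$, $\langle t,s_{j}\rangle$ and $D_{j}$, for $j<n$;
\item[(b)] the sequence is indiscernible over $Att'$ and branching over $A$, and $f_{t}(x_{i})=f_{t'}(x_{i})=u_{i}$ for all $i$;
\item[(c)] $e_{j}\notin\acl(D_{\leq j}\,e_{<j})$ for $j<n$.
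\end{itemize}
{\em Proof of claim.} By our assumption and compactness, for each finite $C\subseteq\Peq$ there is $x\in P$ with $f(x)\notin\acl(Cx)$. So the graph of $f$ contains an infinite sequence which is branching over $\emptyset$. Extracting an indiscernible sequence gives the case $n=0$, with $A=\emptyset$ and with $t=t'$ a parameter for $f$.

Suppose that we have the data for $n$. Let $\lambda=|T|^{+}$. We may assume that the sequence has order type $\lambda+\omega$. Let $s_{n}$ be the present value of $t'$. As the sequence is branching, we can realize the type of its last $\omega$ terms over $A$ and the first $\lambda$ terms, one term at a time, so that the realization is branching over $As_{n}$. Apply a corresponding automorphism to $t$, $t'$ and the sequence, leaving $s_{n}$ as it is. Then (a), (b) and (c) still hold, the last $\omega$ terms are branching over $As_{n}$, and $f_{s_{n}}(x_{i})=u_{i}$ for $i<\lambda$. Put $D_{n}=\langle t',s_{n}\rangle$.

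For each $i<\lambda$, Lemma \ref{free}(ii) gives an automorphism which moves $u_{i}$ and fixes $A$, all the $x_{j}$, and all the $u_{j}$ with $j\neq i$. Let $t_{i}$ be the image of $t$. For $j<\lambda$ we have $x_{j}\in\langle t_{i},s_{n}\rangle\cap D_{n}$ if and only if $j\neq i$. So these $\lambda$ sets are distinct, and one of them is not in $\acl(D_{\leq n}\,e_{<n})$. Replace $t$ by the corresponding $t_{i}$. By (a), this does not change $\langle t,s_{j}\rangle$ for $j<n$. So (c) now holds for all $j\leq n$.

The last $\omega$ terms still lie in the graphs of $f_{t}$ and $f_{t'}$. Extract from them a sequence which is indiscernible over $As_{n}tt'$. It is branching over $As_{n}$. By Lemma \ref{free}(i) it remains branching when $\langle t,s_{n}\rangle$ and $D_{n}$ are added to $As_{n}$. Taking this enlarged set as the new $A$ gives (a) and (b) for $n+1$, and proves the claim.

\vspace{2mm}
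\noindent
Put $w=\langle t,t'\rangle$. Then $e_{j}=w\cap D_{j}$, since both are the set on which $f_{t}$, $f_{t'}$ and $f_{s_{j}}$ all agree. So for every $n$ there are $w,D_{0},\dots,D_{n-1}$ in a fixed sort of $\Peq$ with
\[ w\cap D_{j}\notin\acl\big(D_{\leq j},\,(w\cap D_{l})_{l<j}\big)\quad\text{for all }j. \]
By compactness there is such a sequence of length $|T|^{+}$. This contradicts \ref{rem}(iii), and proves Proposition \ref{fun}. \qed

\vspace{5mm}
\noindent
{\em Proof of Theorem \ref{main}.}
\newline
We finish as in \cite{P1}. We know that $P$ is $1$-stably embedded. Assume that it is $n$-stably embedded, and let $X\subseteq P\times P^{n}$ be definable. Each fibre $X_{a}$ is coded in $P$. By compactness there are a sort $Z$ of $\Peq$, a formula $\psi(\bar y,z)$ without parameters, and a definable function $f:P\to Z$, such that $\psi(\bar y,f(a))$ defines $X_{a}$ for every $a\in P$. Proposition \ref{fun} shows that $f$ is coded in $P$, and hence so is $X$. Thus $P$ is $(n+1)$-stably embedded, and the theorem follows by induction. \qed

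\end{document}
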